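\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Heteroclinic networks and the zero-noise limit]{Dynamical Systems under Fast Switching and Slow Diffusion: Heteroclinic Networks and the Existence of the Zero-Noise Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
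We study the stationary laws of a diffusion with switching rate $1/\eps$ and diffusion coefficient $\sqrt\delta$, when the averaged equation has an attracting heteroclinic network of saddles with one-dimensional unstable manifolds. On such a network deterministic time averages typically diverge, and large deviation theory does not distinguish the saddles. We prove that if the transition maps along the network are nonresonant power laws, then the stationary laws, restricted to the basin and normalized, converge as $\eps,\delta\to0$ to a combination of point masses, which we identify. This holds in every dimension, for every limit of $\delta/\eps$, and for degenerate noise. In the plane it covers almost all eigenvalues for which the network attracts. We then show that a saddle-focus can destroy the limit, the stationary laws being asymptotically periodic in $\log(\eps+\delta)$. This happens for a three-dimensional system under every elliptic noise, and for an open set of four-dimensional systems with reflection symmetries under generic elliptic noise.
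\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A differential equation may have many invariant measures. The classical way to decide which one is observed is to add noise, take the stationary law, and let the noise vanish \cite{FW,Kif88}. Two questions arise: does the limit exist, and what is it?

Holland \cite{Hol} answered both for a stable limit cycle under white noise. Du, Hening, Nguyen and Yin \cite{DHNY} added fast Markovian switching and allowed hyperbolic saddles. They assume a Morse decomposition that rules out heteroclinic cycles, and in their setting the saddles carry no mass in the limit.

The excluded case matters in ecology, where cyclic competition produces attracting heteroclinic cycles that persist under changes of the parameters \cite{ML,GH}. Near such a cycle the time averages of the deterministic system oscillate forever \cite{Gau,Tak}, so there is no physical measure to serve as a candidate. The Freidlin--Wentzell quasipotential vanishes between any two points of the cycle, so it gives no information either.

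Noisy networks were first studied by asymptotic and numerical methods \cite{SH,ASK}. Building on Kifer's analysis of one saddle \cite{Kif81}, Bakhtin \cite{Bak} described typical paths over a bounded number of passages. This does not determine the stationary law, because typical paths may be confined to one of several parts of the network. The closest work is that of Bakhtin, Chen and Pajor-Gyulai \cite{BCP}. For planar elliptic diffusions they proved that the atypical transitions have probabilities asymptotic to powers of the noise. They also outlined, without proof, a resulting hierarchy of time scales and its consequences for the stationary law. Noise that vanishes on the cycle leads to different behavior \cite{BRY}.

Here we prove the limit theorem for the stationary law, in any dimension and with switching, and we show where it stops being true. Consider
\begin{equation}\label{sde}
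dX(t)=f(X(t),\alpha(t))\,dt+\sqrt\delta\,\sigma(X(t),\alpha(t))\,dW(t),\qquad X(t)\in\R^d,
\end{equation}
where $\alpha$ takes values in a finite set $\M$ and jumps from $i$ to $j$ at rate $q_{ij}(X(t))/\eps$. Let $\nu(x)$ be the stationary vector of $Q(x)=(q_{ij}(x))$. The averaged equation is
\[
\dot x=\bar f(x),\qquad \bar f(x)=\sum_i\nu_i(x)f(x,i).
\]
The fluctuations around it have size $\eta$, where
\[
\eta=\sqrt{\eps+\delta},\qquad L=\log(1/\eta).
\]

Informally, a path that arrives at distance $\eta^a$ from the stable manifold of a saddle, with $a\le1$, stays near the saddle for a time $aL/\lambda$, where $\lambda$ is the unstable eigenvalue. It reaches the next saddle at distance $\eta^{a\rho}$, for an exponent $\rho$ determined by the flow. If $a\rho>1$, noise erases the memory of the path and chooses the next branch by a fair coin. If $a\rho<1$, the next branch is prescribed, except with a probability that is a power of $\eta$. The stationary law results from the balance between these rare exceptions.

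Section \ref{s:main} states the results, Section \ref{s:app} applies them to competing species, and Section \ref{s:map} outlines the argument. Section \ref{s:exit} analyzes one passage by a saddle. Convergence is proved in Section \ref{s:proof} and its failure in Section \ref{s:fail}. Three lemmas of a standard kind are proved in the appendix.

\subsection{Assumptions and main results}\label{s:main}

A \emph{network} $\N$ is a finite set of hyperbolic saddles of $\bar f$ with one-dimensional unstable manifolds, together with their unstable separatrices, called \emph{edges}. We require that every edge converge to a saddle of $\N$ and that the resulting directed graph be strongly connected. A prime on a vector or matrix denotes transposition.

\begin{asp}\label{a:noise}\ 
\begin{enumerate}[(i)]
\item The coefficients $f,\sigma,Q$ are smooth, $Q(x)$ is irreducible for all $x$, and \eqref{sde} does not explode.
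\item $\delta=\delta(\eps)$ is continuous, $\delta\to0$, and $\delta/\eps\to l\in[0,\infty]$ as $\eps\to0$.
\item Let $x$ be a saddle of $\N$ and $\beta$ the normal to its stable manifold at $x$. For some $i$, either $l<\infty$ and $\beta'f(x,i)\ne0$, or $l>0$ and $\beta'\sigma(x,i)\ne0$.
\end{enumerate}
\end{asp}

Condition (iii) is the nondegeneracy condition of \cite{DHNY}. It concerns one direction at each saddle and permits $\sigma\equiv0$.

Suppose that near each saddle $x$ the flow is conjugate, by a $C^3$ map $\Psi_x$, to a linear flow
\[
\dot u=\lambda u,\qquad \dot s=\Lambda s,\qquad (u,s)\in\R\times\R^{d-1},
\]
with $\lambda>0$ and $\Lambda$ stable. After rescaling, the domain of $\Psi_x$ contains $[-1,1]\times\{0\}$. The points $\Psi_x(\pm1,0)$ mark the two edges leaving $x$; write $p_e$ for the marked point of the edge $e$.

If $e$ ends at $x$, use the flow to extend $\Psi_x$ along $e$ as a local diffeomorphism, so that $p_e=\Psi_x(0,s_e)$. Near $p_e$, let $Y_e$ be the $u$-coordinate in this chart. It is a signed distance to the stable manifold of $x$.

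A \emph{corner} is a pair $c=(e,\varsigma)$ with $\varsigma=\pm1$. It represents arrival along $e$ on the side $\varsigma Y_e>0$. We write $x_c$ for the endpoint of $e$, $\lambda_c$ for its unstable eigenvalue, and $c^+$ for the edge through $\Psi_{x_c}(\varsigma,0)$. For $\varsigma y>0$ the transition map is
\[
D_c(y,s)=Y_{c^+}\big(\Psi_{x_c}(\varsigma,e^{t\Lambda}s)\big),\qquad t=\lambda_c^{-1}\log(1/|y|).
\]

\begin{asp}\label{a:net}\ 
\begin{enumerate}[(i)]
\item The flow is $C^3$-linearizable at each saddle of $\N$.
\item For each corner $c=(e,\varsigma)$ there are $\rho_c>0$ and $\kappa_c\ne0$ such that
\[
D_c(y,s)=(\kappa_c+o(1))|y|^{\rho_c}\quad\text{as }(y,s)\to(0,s_e),\ \varsigma y>0.
\]
We put $\Phi(c)=(c^+,\sgn\kappa_c)$.
\item The product of the $\rho_c$ along each periodic orbit of $\Phi$ exceeds $1$.
\item No product $\rho_c\,\rho_{\Phi c}\cdots\rho_{\Phi^kc}$, $k\ge0$, equals $1$.
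\end{enumerate}
\end{asp}

\begin{rmk}
Condition (i), which \cite{BCP} also imposes in a slightly stronger form, holds when there are no resonances of low order \cite{Ste}. This is an open condition of full measure on the eigenvalues.

In the plane, (ii) follows from (i), with $\rho_c=|\Lambda|/\lambda$. The periodic orbits of $\Phi$ are then the boundaries of the cells adjacent to $\N$, and (iii) is the usual condition for them to attract. So in the plane our assumption holds for almost all eigenvalues satisfying (iii).

For $d\ge3$, (ii) holds if the weakest stable eigenvalue is real and simple, $s_e$ has a component along its eigenvector, and $dY_{c^+}$ does not annihilate that eigenvector. It also holds in the symmetric model of Section \ref{s:app}.
\end{rmk}

A \emph{path} is a sequence of corners $c_k=(e_k,\varsigma_k)$ with $e_{k+1}=c_k^+$. Write $\rho_k=\rho_{c_k}$. An index $k\ge1$ is a \emph{crossing} if $c_k\neq\Phi(c_{k-1})$. Define
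\[
a_k=1\ \text{ if $k=0$ or $k$ is a crossing},\qquad a_k=a_{k-1}\rho_{k-1}\ \text{ otherwise}.
\]
If $n$ is the first index with $a_{n-1}\rho_{n-1}>1$, we call $\bc=(c_0,\dots,c_{n-1})$ an \emph{excursion} from $e_0$ to $e_n$. Let $m$ be its last crossing, with $m=0$ if there is none. Put
\begin{equation}\label{theta}
b_m=1,\qquad b_k=\min\{1,b_{k+1}/\rho_k\},\qquad
\theta(\bc)=\sum_{k<m}\big(b_{k+1}/\rho_k-1\big)^+ .
\end{equation}
For planar cell escapes, this backward computation of the exponent is due to \cite{BCP}. Let $\theta(e,e')\in[0,\infty]$ be the least exponent of an excursion from $e$ to $e'$.

Each corner $c$ starts exactly one excursion without crossings. To it we attach the measure
\[
\mathfrak m_c=\sum_{k<n}\frac{a_k}{\lambda_{c_k}}\,\boldsymbol\delta_{x_{c_k}} .
\]

An \emph{$e$-tree} is a set of arrows between edges, one issuing from each edge other than $e$, along which every edge leads to $e$. Its cost is the sum of $\theta$ over its arrows. In Section \ref{s:proof} we define constants $K_{ee'}>0$ by Gaussian integrals. Let $\pi$ be the probability vector with
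\begin{equation}\label{pi}
\pi_e\ \propto\ \sum_{\mathfrak t}\ \prod_{(e'\to e'')\in\mathfrak t}K_{e'e''},
\end{equation}
where the sum is over those $e$-trees whose cost is minimal among all trees with all roots. Finally, let $\mu^0$ be the probability measure with
\begin{equation}\label{mu0}
\mu^0\ \propto\ \sum_e\pi_e\big(\mathfrak m_{(e,+)}+\mathfrak m_{(e,-)}\big).
\end{equation}
Throughout, $\mu^\eps$ denotes the $X$-marginal of a stationary law of $(X,\alpha)$.

\begin{thm}\label{t:main}
Under Assumptions \ref{a:noise} and \ref{a:net}, the network is asymptotically stable. Let $\B$ be its basin.
\begin{enumerate}[(a)]
\item There is $A_0$ such that, for every $A\ge A_0$ and every bounded continuous $g$,
\[
\eta^{A}\int_0^{\eta^{-A}}g(X(t))\,dt\longrightarrow\int g\,d\mu^0\qquad(\eps\to0)
\]
in probability, uniformly for initial states in compact subsets of $\B\times\M$.
\item Every weak limit point $\mu$ of $(\mu^\eps)$ satisfies $\mu|_\B=\mu(\B)\mu^0$.
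\item Suppose also that $(\mu^\eps)$ is tight, $\B$ is dense, $l>0$, and $\sigma\sigma'$ is positive definite. Then $\mu^\eps\to\mu^0$ weakly.
\end{enumerate}
\end{thm}

\begin{rmk}
The support of $\pi$ depends only on $\Phi$ and the exponents $\rho_c$. The vector $\pi$ is stationary for the chain that follows either excursion without crossings with probability $1/2$. If its support is one closed class of that chain, then $\mu^0$ does not depend on the noise at all. Ties between classes are allowed, and the constants $K_{ee'}$ resolve them.
\end{rmk}

Our second result shows that Assumption \ref{a:net}(ii) cannot be dropped. Call the noise \emph{elliptic} if Assumption \ref{a:noise}(i),(ii) holds with $l>0$, the functions $f-\bar f$, $\sigma$, $Q$ are bounded, and $\sigma\sigma'$ is positive definite. The vector fields below equal $-x$ outside a fixed ball, so stationary laws exist and are tight.

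\begin{thm}\label{t:fail}\ 
\begin{enumerate}[(a)]
\item There is a smooth vector field $\bar f$ on $\R^3$, with finitely many equilibria, all hyperbolic, such that $\mu^\eps$ has no weak limit for any elliptic noise.
\item Let $\mathbb Z_2^3$ act on $\R\times\R\times\R^2$ by changing the signs of the three factors. There is a nonempty $C^N$-open set of smooth equivariant vector fields, for some $N$, with the following property. For each $\bar f$ in this set and each choice of $f-\bar f$, $Q$ and $\delta(\cdot)$, the laws $\mu^\eps$ have no weak limit for an open dense set of elliptic coefficients $\sigma$.
\end{enumerate}
In both cases $\mu^\eps$ is asymptotic to a nonconstant periodic function of $\log(\eps+\delta)$.
\end{thm}

\begin{rmk}
Gibbs measures of potentials with infinitely many wells can also fail to converge \cite{ER}. In Theorem \ref{t:fail} there is a single attractor, all equilibria are hyperbolic, and in (b) the failure survives perturbation within the symmetry class. Periodicity in the logarithm of the noise is known for exit distributions through an unstable cycle \cite{Day}.

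We do not treat saddles with several unstable directions, or the resonant cases excluded by Assumption \ref{a:net}. We make no claim of robustness without symmetry.
\end{rmk}

\subsection{An application of Theorem \ref{t:main}}\label{s:app}

Take indices modulo $3$, and let
\[
\bar f_j(x)=x_j\big(1-|x|^2+\lambda_{j-1}x_{j-1}^2-r_{j+1}x_{j+1}^2\big),\qquad 0<\lambda_j<1,\quad r_j>0 .
\]
The densities $x_j^2$ solve the May--Leonard competition model \cite{ML}. Noise that acts across the coordinate planes, as in Assumption \ref{a:noise}(iii), keeps reintroducing the rare species.

Let $P_j$ be the unit vectors. The six saddles $\pm P_j$ form a network, with edges from $\pm P_j$ to $\pm P_{j+1}$ in the coordinate planes. Near $P_j$ the coordinate $x_{j-1}$ decays at rate $r_j$, and its zero set is the stable manifold of the next saddle. So Assumption \ref{a:net}(ii) holds with $\rho_j=r_j/\lambda_j$.

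Suppose that the eigenvalues are nonresonant and that $\rho_1<1<\rho_1\rho_2$ and $\rho_3>1$. Excursions then alternate between two kinds: those that pass species $1$ and $2$, and those that pass species $3$. By \eqref{mu0}, the long-run fractions of time during which the three species dominate are proportional to
\[
\frac1{\lambda_1},\qquad\frac{\rho_1}{\lambda_2},\qquad\frac1{\lambda_3}.
\]
Without noise these fractions do not exist. With small noise they exist, and in the limit they do not depend on the noise.

\subsection{Outline of the proof of Theorem \ref{t:main}}\label{s:map}

One passage by a saddle is summarized by an effective entry coordinate $y$. It equals the true entry coordinate plus a fluctuation of order $\eta$. Rare transitions occur when $y$ is of order $\eta^{1+\gamma}$, far below the scale of the noise. We therefore need a local limit theorem for $y$ with small \emph{relative} error. Density estimates are unavailable, since switching alone need not give $X(t)$ a density. Instead we evaluate the process on a Gaussian solution of the limiting backward equation and control the logarithmic drift (Lemma \ref{l:llt}).

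A backward induction over the passages then shows that the excursion $\bc$ has probability asymptotic to a constant times $\eta^{\theta(\bc)}$ (Proposition \ref{p:exc}). The end of an excursion can be recognized from the sequence of corners alone, and there the process forgets its past. The successive endpoints thus form a finite Markov chain up to small relative errors. The tree formula for stationary vectors is insensitive to such errors, and it gives \eqref{pi}.

\section{Estimates for the exit from a saddle}\label{s:exit}

This section uses only Assumption \ref{a:noise} and Assumption \ref{a:net}(i). A quantity is \emph{negligible}, written $O(\eta^\infty)$, if it is $O(\eta^p)$ for every $p$, uniformly in the initial state. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. The letter $C$ denotes constants independent of $\eps$, and $\varphi_v$ is the centered Gaussian density with variance $v$.

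If a martingale $M$ starts at $0$, has jumps at most $j$, and satisfies $\langle M\rangle\le v$, then \cite[Lemma 2.1]{vdG}
\begin{equation}\label{bern}
\PP\{\sup|M|\ge r\}\le2\exp\big(-r^2/(2v+2jr)\big).
\end{equation}

Let $\chi$ be a smooth solution of $Q(x)\chi(x,\cdot)=\bar f(x)-f(x,\cdot)$, and write $\chi_i=\chi(x,i)$. Following the usual corrector method, put $\hat X=X+\eps\chi(X,\alpha)$ and
\[
\Sigma^\eps(x,i)=\eta^{-2}\Big(\eps\sum_jq_{ij}(\chi_j-\chi_i)(\chi_j-\chi_i)'+\delta\sigma\sigma'(x,i)\Big).
\]
The average $\bar\Sigma^\eps=\sum_i\nu_i\Sigma^\eps(\cdot,i)$ converges locally uniformly to a matrix function $\bar\Sigma$. At a saddle, $\beta'\chi(x,\cdot)$ is constant exactly when $\beta'f(x,\cdot)=0$. So Assumption \ref{a:noise}(iii) says that $\beta'\bar\Sigma(x)\beta>0$.

\begin{lm}\label{l:mart}
The following hold until $X$ leaves a fixed compact set.
\begin{enumerate}[(a)]
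\item If $g\in C^3$, then
\[
dg(\hat X)=\big(\bar f\cdot\nabla g(\hat X)+O(\eta^2)\big)dt+\eta\,dM,
\]
where $M$ is a martingale with jumps $O(\eta)$ and $d\langle M\rangle=(\nabla g'\Sigma^\eps\nabla g+O(\eta^2))\,dt$.
\item If $g(\cdot,i)$ is bounded in $C^2$ and $\bar g=\sum_i\nu_ig(\cdot,i)$, then w.o.p.
\[
\sup_{t\le L^2}\Big|\int_0^t\big(g(X,\alpha)-\bar g(X)\big)dr\Big|\le\eta^{1/2}.
\]
\end{enumerate}
\end{lm}

By (a), \eqref{bern} and Gronwall's inequality, a deviation of fixed size from the averaged flow in bounded time has probability at most $Ce^{-1/(C\eta^2)}$.

A \emph{passage} starts with $\hat X$ in a small fixed neighborhood of $p_e$, or of the saddle $x$ at which $e$ ends. Lift $\hat X$ through $\Psi_x$ to a path $(u_t,s_t)$. By Lemma \ref{l:mart},
\[
u_t=e^{\lambda t}(u_0+\eta Z_t),\qquad s_t=e^{t\Lambda}s_0+\eta N_t,
\]
where
\[
Z_t=\int_0^te^{-\lambda r}\big(dM_r+O(\eta)dr\big),\qquad
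N_t=\int_0^te^{(t-r)\Lambda}\big(d\tilde M_r+O(\eta)dr\big).
\]
The martingales $M,\tilde M$ have jumps $O(\eta)$ and bounded variance per unit time.

Let $\tau$ be the first time that $|u|\ge1$, or the lift leaves the chart, or $t=L^2$. Applying \eqref{bern} from integer times, we get w.o.p.
\begin{equation}\label{ZN}
|Z_{t'}-Z_t|\le Le^{-\lambda t},\qquad|N_t|\le L\qquad(0\le t\le t'\le\tau).
\end{equation}
In particular the lift does not leave the chart sideways. Define
\[
y=e^{-\lambda\tau}u_\tau=u_0+\eta Z_\tau,\qquad z=u_0/\eta .
\]

Let $v(t)$ be the $uu$-entry of $\bar\Sigma^\eps$, written in the chart, at the point $(0,e^{t\Lambda}s_0)$. It is bounded, and it is bounded away from zero for large $t$. Put $V^\eps=\int_0^\infty e^{-2\lambda t}v(t)dt$. As $\eps\to0$ and the initial point tends to $p_e$, $V^\eps$ tends to a constant $V_e>0$. By \eqref{bern}, Lemma \ref{l:mart}(b) and the martingale central limit theorem \cite[Theorem 7.1.4]{EK},
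\begin{equation}\label{clt}
\PP\{|Z_\tau|>r\}\le Ce^{-r/C},\qquad Z_\tau\Rightarrow\mathrm N(0,V_e)\ \text{ in this limit}.
\end{equation}
The next lemma refines this to arbitrarily small polynomial scales.

\begin{lm}\label{l:llt}
Fix $\gamma,w,C_1>0$. Uniformly in the initial state and in $|m|\le L^{C_1}$,
\[
\E\,\varphi_{w}\big(y/\eta^{1+\gamma}-m\big)=(1+o(1))\,\eta^\gamma\varphi_{V^\eps}(z)+O(\eta^\infty).
\]
\end{lm}

\begin{proof}
Define $T$ by $e^{-\lambda T}=\eta^{\gamma+1/4}$. For $t\le T$ put
\[
H_t=z+Z_t-\eta^\gamma m,\qquad V_t=w\eta^{2\gamma}+\int_t^Te^{-2\lambda r}v(r)\,dr,
\]
and let $\zeta_t=H_t/\sqrt{V_t}$ and $\psi_t=\varphi_{V_t}(H_t)$. The lower bound on $v$ gives
\begin{equation}\label{Vt}
C^{-1}e^{-2\lambda t}\le V_t\le C(\eta^{2\gamma}+e^{-2\lambda t}).
\end{equation}
Let $\vartheta$ be the first of $T$, $\tau$, and the time at which $|\zeta|\ge L^2$. Before $\vartheta$, \eqref{Vt} gives $|u_t|\le\eta^{1/2}$. So w.o.p.\ $\vartheta$ is not caused by $\tau$, unless $\vartheta=0$.

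Write $d\langle M\rangle=v_t^*\,dt$. The jumps of $\zeta$ are $O(\eta)$, by \eqref{Vt}. Since $\partial_V\varphi_V=\frac12\varphi_V''$, It\^o's formula shows that before $\vartheta$ the drift of $\psi$ is $D_t\psi_t$, where
\[
D_t=k_t\,\big(v_t^*-v(t)\big)+O(\eta L^C),\qquad k_t=\frac{e^{-2\lambda t}}{2V_t}(\zeta_t^2-1).
\]
The error term contains the drift of $Z$ and the third-order terms of the jumps.

Put $R_t=\int_0^t(v_r^*-v(r))dr$. Before $\vartheta$ the lift is w.o.p.\ within $2\eta^{1/2}$ of $(0,e^{t\Lambda}s_0)$. Lemma \ref{l:mart}(b) therefore gives $\sup_{t\le\vartheta}|R_t|\le\eta^{1/3}$ w.o.p. The semimartingale $k$, its drift, its jumps and its variance per unit time are all $O(L^C)$. Integrate by parts:
\[
\int_0^tk\,dR=k_tR_t-\int_0^tR\,dk .
\]
Applying \eqref{bern} to the last integral, we obtain w.o.p.
\[
\sup_{t\le\vartheta}\Big|\int_0^tD_r\,dr\Big|<\eta^{1/4}.
\]

Stop also when this inequality first fails. The stopped process $\psi_t\exp(-\int_0^tD)$ is a martingale bounded by $C\eta^{-\gamma}$, and it is negligible when $|\zeta|\ge L^2$. With $\mathcal G=\{\vartheta=T,\ |\zeta_T|<L^2\}$, optional stopping gives
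\[
\psi_0=(1+O(\eta^{1/4}))\,\E[\psi_T;\mathcal G]+O(\eta^\infty).
\]

It remains to replace $H_T$ by $H_\tau=y/\eta-\eta^\gamma m$. On $\mathcal G$, \eqref{ZN} gives $|H_\tau-H_T|\le L\eta^{\gamma+1/4}$ w.o.p., which changes $\varphi_{V_T}$ by a factor $1+o(1)$. Off $\mathcal G$, w.o.p.\ we have $|\zeta_\vartheta|\ge L^2$. Then \eqref{ZN} and \eqref{Vt} give $|H_\tau|\ge\frac12L^2\sqrt{V_T}$, so $\varphi_{V_T}(H_\tau)$ is negligible. Hence
\[
\E\varphi_{V_T}(H_\tau)=(1+o(1))\psi_0+O(\eta^\infty).
\]
Finally, $V_T=w\eta^{2\gamma}$ and $\psi_0=(1+o(1))\varphi_{V^\eps}(z)+O(\eta^\infty)$. Multiplying by $\eta^\gamma$ finishes the proof.
\end{proof}

We record two consequences. First, for $|m|\le L^{C_1}$,
\begin{equation}\label{small}
\PP\{|y/\eta^{1+\gamma}-m|\le1\}\le C\eta^\gamma e^{-z^2/C}+O(\eta^\infty).
\end{equation}
Second, if the initial point tends to $p_e$ and $z\to z_0$, then
\begin{equation}\label{vague}
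\eta^{-\gamma}\,\mathrm{Law}(y/\eta^{1+\gamma})\longrightarrow\varphi_{V_e}(z_0)\,dt\qquad\text{vaguely on }\R .
\end{equation}
Indeed, by \eqref{small} and Lemma \ref{l:llt}, the convolution of any limit point with any $\varphi_w$ is the constant $\varphi_{V_e}(z_0)$.

Since $\gamma$ is arbitrary, \eqref{small} also shows that $\tau\le L^{3/2}$ w.o.p. So w.o.p.\ the passage ends with $|u_\tau|=1+O(\eta^2)$ and
\begin{equation}\label{time}
\tau=\lambda^{-1}\log(1/|y|)+O(\eta^2).
\end{equation}

Let the passage start near $p_e$. We say that it \emph{takes} the corner $c=(e,\sgn y)$, and we write $Y^+=Y_{c^+}(\hat X(\tau))$. By \eqref{ZN} there is $c_*>0$ such that w.o.p.
\begin{equation}\label{path}
\begin{gathered}
y=u_0+O(\eta L),\qquad Y^+=D_c(y,s_0)+O(\eta L),\\
|\hat X(\tau)-p_{c^+}|\le C|y|^{c_*}+C\eta L .
\end{gathered}
\end{equation}

We call entry states \emph{close} if $|\hat X(0)-p_e|\le\eta^{c}$ for a fixed $c>0$. Constants may depend on $c$. By \eqref{path}, a passage from a close state ends w.o.p.\ in a close state.

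The next lemma separates the entry noise from the exit noise. Let $S$ be the first time that $|u|\ge\eta^{7/8}$, and put $\tilde y=e^{-\lambda S}u_S$.

\begin{lm}\label{l:out}
Start from a close state, and write $Y^+=D_c(y,s_0)+\eta\xi$. Outside an $\F_S$-measurable event of negligible probability, the following hold conditionally on $\F_S$, uniformly in the past.
\begin{enumerate}[(a)]
\item W.o.p.\ $y=\tilde y\,(1+O(\eta^{1/9}))$.
\item $\PP\{|\xi|>r\mid\F_S\}\le Ce^{-r/C}+O(\eta^\infty)$.
\item $\xi$ converges in law to a centered Gaussian variable $\xi_{c^+}$, possibly zero, whose law depends only on the edge $c^+$.
\end{enumerate}
\end{lm}

\begin{proof}
Discard the event that $S>L^{3/2}$ or $|N_S|>L$. By \eqref{ZN},
\[
|y-\tilde y|\le\eta Le^{-\lambda S}\le\eta^{1/8}L|\tilde y|,
\]
which gives (a). So w.o.p.\ $0\le\tau-t_*\le2\eta^{1/9}$, where
\[
t_*=S+\lambda^{-1}\log(1/|u_S|)-\eta^{1/9}
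\]
is $\F_S$-measurable. By \eqref{bern}, $|N_\tau-N_{t_*}|\le\eta^{1/20}$ w.o.p.

Closeness gives $t_*-S\ge L/C$. Hence $e^{(t_*-S)\Lambda}N_S\to0$, and
\[
N_\tau=\int_S^{t_*}e^{(t_*-r)\Lambda}d\tilde M_r+o(1).
\]
This integral has bounded variance and vanishing jumps, so \eqref{bern} gives exponential tails. For bounded $r$, the lift at time $t_*-r$ tends to $(\pm e^{-\lambda r},0)$. By Lemma \ref{l:mart}(b), the quadratic variation of the integral converges to a constant matrix determined by the outgoing edge. The martingale central limit theorem now applies.

Finally, $\xi=(\ell+o(1))N_\tau+O(\eta)$, where $\ell$ is the derivative of $Y_{c^+}\circ\Psi_x$ in $s$ at $(\pm1,0)$. This proves (b) and (c).
\end{proof}

By (a), both \eqref{small} and \eqref{vague} hold with $\tilde y$ in place of $y$, and the corner taken is known w.o.p.\ at time $S$.

\section{Proof of the convergence theorem}\label{s:proof}

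We now impose all of Assumption \ref{a:net}. We first determine how the probability of a rare future event is carried backward through one passage.

Let $q=q^\eps\ge0$ be a function of the entry state at an edge $e$. Let $b\in(0,1]$ and $\varsigma=\pm1$, and write $z=Y_e/\eta^b$. We say that $q$ has \emph{profile} $(b,\varsigma,G)$ if, on close states:
\begin{enumerate}[(P1)]
\item $q\le C\exp\big(-((\varsigma z)^+)^{1/C}/C\big)+O(\eta^\infty)$;
\item $q-G(z)\to0$ uniformly for $z$ in compact subsets of $I$, where $G$ is continuous and positive on $I$. Here $I=\R$ if $b=1$, and $I=\{\varsigma z>0\}$ if $b<1$.
\end{enumerate}

\begin{lm}\label{l:back}
Let $c=(e,\varsigma)$, $\rho=\rho_c$ and $\kappa=\kappa_c$. Suppose that $q$ has profile $(b,\sgn\kappa,G)$ at $c^+$. Put
\[
\tilde q=\E\big[q(\hat X(\tau),\alpha(\tau));\ \text{the passage takes }c\big],\qquad
h(t)=\E\,G\big(\kappa t^\rho+\1_{\{b=1\}}\xi_{c^+}\big).
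\]
\begin{enumerate}[(a)]
\item If $b<\rho$, then $\tilde q$ has profile $(b/\rho,\varsigma,h(|\cdot|))$.
\item If $b>\rho$, then $\eta^{1-b/\rho}\tilde q$ has profile $\big(1,\pm1,\varphi_{V_e}\int_0^\infty h\big)$, for both signs.
\end{enumerate}
\end{lm}

\begin{proof}
Put $t=\varsigma\tilde y/\eta^{b/\rho}$. Up to a negligible event, the passage takes $c$ exactly when $t>0$. In that case Lemma \ref{l:out} and Assumption \ref{a:net}(ii) give
\[
Y^+/\eta^b=(\kappa+o(1))\,t^\rho+\eta^{1-b}\xi .
\]
Let $H$ be the conditional expectation of $q$ at the exit, given $\F_S$. Split according to whether $|\xi|\le|\kappa|t^\rho/4$, and use (P1) and Lemma \ref{l:out}(b). This gives
\begin{equation}\label{H}
H\le C\exp(-t^{1/C}/C)+O(\eta^\infty)\qquad(t>0).
\end{equation}
By (P2) and Lemma \ref{l:out}(c), $H-h(t)\to0$ uniformly for $t$ in compact subsets of $(0,\infty)$. The function $h$ is continuous and positive, and by \eqref{H} it is integrable.

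(a) Put $z=Y_e/\eta^{b/\rho}$. Since $b/\rho<1$, \eqref{path} shows that w.o.p.\ $t=\varsigma z(1+o(1))$ when $\varsigma z$ is bounded below by a positive constant. Both properties follow. For $\varsigma z\le1$, (P1) asks only for boundedness.

(b) Put $\gamma=b/\rho-1$ and $z=Y_e/\eta$. By \eqref{H}, the range $t>L^{C_1}$ contributes a negligible amount if $C_1$ is large. Sum \eqref{small}, weighted by \eqref{H}, over the remaining unit intervals. We get
\[
\tilde q\le C\eta^\gamma e^{-z^2/C}+O(\eta^\infty),
\]
which is (P1) for both signs. The same sum shows that $t>R$ contributes at most $\eta^\gamma o_R(1)$ as $R\to\infty$. By \eqref{vague}, the range $0<t<1/R$ contributes at most $\eta^\gamma(C/R+o(1))$. On $[1/R,R]$ we use \eqref{vague} and the convergence of $H$. Letting $R\to\infty$ gives (P2).
\end{proof}

Consider successive passages, with effective coordinates $y_k$ and corners $c_k$. By \eqref{path}, as long as the entry points lie in small fixed neighborhoods of the marked points, w.o.p.
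\begin{equation}\label{rec}
y_{k+1}=\kappa_k'|y_k|^{\rho_k}+O(\eta L),\qquad \kappa_k'/\kappa_{c_k}\in[\tfrac12,2].
\end{equation}
At a crossing, $y_{k+1}$ and $\kappa'_k$ have opposite signs, so $|y_{k+1}|\le C\eta L$. By Assumption \ref{a:net}(iii), an excursion has at most $n_0$ consecutive corners without a crossing, for a fixed $n_0$. Therefore, if $|y_0|\le\eta L^2$, then throughout the excursion
\begin{equation}\label{depth}
|y_k|\le\eta^{a_k}L^C .
\end{equation}
All later entry states are close. In the last passage $|y_{n-1}|^{\rho_{n-1}}=o(\eta)$, so the next excursion again has $|y_0|\le\eta L^2$.

We call the time $S$ of this last passage a \emph{renewal}. At a renewal the next edge $e$ is known. By Lemma \ref{l:out}, conditionally on the past,
\begin{equation}\label{renew}
Y_e/\eta\Rightarrow\xi_e\quad\text{at the next entry}.
\end{equation}
Here and below, conditional statements hold uniformly outside events of negligible probability.

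\begin{prop}\label{p:exc}\ 
\begin{enumerate}[(a)]
\item For every excursion $\bc$ from $e$ there is $K_\bc>0$ with the following property. Given the past at a renewal onto $e$, the next excursion is $\bc$ with probability $(K_\bc+o(1))\eta^{\theta(\bc)}$.
\item If $\bc$ has no crossing, then $K_\bc=1/2$. Given that $\bc$ occurs, its $k$th passage lasts $(a_k/\lambda_{c_k}+o(1))L$ in probability.
\item There is $\theta_0>0$ such that $\theta(\bc)$ is at least $\theta_0$ times the number of crossings. For every $p$ there is $n_1$ such that, from any close state, an excursion has more than $n_1$ corners with probability $O(\eta^p)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first examine the recursion \eqref{theta}. Let $j<j'$, where $j'$ is a crossing and $j$ is the previous crossing or $0$. Suppose that $b_{j'}=1$. For $j\le k<j'$, let $i\le j'$ be the first index after $k$ with $b_i=1$. Then
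\[
b_{k+1}/\rho_k=(\rho_k\cdots\rho_{i-1})^{-1}.
\]
This product runs along an orbit of $\Phi$, so $b_{k+1}\ne\rho_k$ by Assumption \ref{a:net}(iv). For $k=j$ the product equals $a_{i-1}\rho_{i-1}$, which is less than $1$ because the excursion has not ended. So $b_j=1$, and the $j$th term of $\theta(\bc)$ is at least a constant $\theta_0>0$, since only finitely many products can occur.

By backward induction, $b_j=1$ at every crossing and at $0$. This also proves the first claim in (c).

Let $q_k$ be the probability of taking $c_k,\dots,c_{n-1}$, as a function of the entry state at $e_k$. Suppose that $z=Y_{e_m}/\eta$ is bounded. By \eqref{clt}, $y_m/\eta$ is asymptotically $\mathrm N(z,V_{e_m})$, so $|y_m|=\eta^{1+o(1)}$ in probability. After the last crossing we have $a_k<1$ for $m<k<n$. So \eqref{rec} shows that, once $c_m$ is taken, the remaining corners follow with probability tending to one, and
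\begin{equation}\label{typ}
|y_k|=\eta^{a_k+o(1)},\qquad m\le k<n .
\end{equation}
Together with the tail bound in \eqref{clt}, this shows that $q_m$ has profile $(1,-\varsigma_m,G_m)$, where
\[
G_m(z)=\PP\{\varsigma_m\mathrm N(z,V_{e_m})>0\}.
\]
If $m\ge1$, then $-\varsigma_m=\sgn\kappa_{c_{m-1}}$, because $m$ is a crossing.

Now apply Lemma \ref{l:back} for $k=m-1,\dots,0$. If $b_k=1$, part (b) gives a profile with either sign. If $b_k<1$, then $k$ is not a crossing, so the sign $\varsigma_k$ given by part (a) equals $\sgn\kappa_{c_{k-1}}$. In both cases the next application is legitimate. We conclude that $\eta^{-\theta(\bc)}q_0$ has a profile $(1,\cdot,G_0)$, and in particular it is bounded. By \eqref{renew}, (a) holds with
\[
K_\bc=\E\,G_0(\xi_e).
\]
If $m=0$, this equals $1/2$ by symmetry. Then \eqref{time} and \eqref{typ} give the rest of (b).

The same induction, stopped at any crossing, bounds the probability of an initial segment with $j$ crossings by $C\eta^{j\theta_0}$, uniformly over close states. An excursion with more than $n_1$ corners begins with one of finitely many segments having at least $n_1/n_0-1$ crossings. This completes (c).
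\end{proof}

When $\theta(e,e')<\infty$, part (c) shows that finitely many excursions attain this exponent. We define $K_{ee'}$ as the sum of their constants $K_\bc$. If $J_k$ is the edge at the $k$th renewal, then
\begin{equation}\label{chain}
\PP\{J_{k+1}=e'\mid\text{past}\}=(K_{ee'}+o(1))\,\eta^{\theta(e,e')}\quad\text{on }\{J_k=e\}.
\end{equation}
Transitions with $\theta(e,e')=\infty$ do not occur.

The arrows of finite cost have a single closed class. To see this, fix corners $c$ and $c^*=(c^+,-\sgn\kappa_c)$. From any edge there is a path ending with $c,c^*$. At $c^*$ either an excursion begins or there is a crossing, and in both cases $a=1$ there. Following $\Phi$ from $c^*$, we reach a renewal edge that depends only on $c^*$. This edge is accessible from every edge.

The next lemma is needed for part (c) of the theorem.

\begin{lm}\label{l:dense}
Suppose that a compact set is asymptotically stable with dense basin $\B$, that $l>0$, and that $\sigma\sigma'$ is positive definite. Then every weak limit point of $(\mu^\eps)$ is carried by $\B$.
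\end{lm}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1: reaching a renewal.} Without noise, \eqref{rec} gives $c_{k+1}=\Phi(c_k)$ and
\[
\log|y_{k+1}|=\rho_k\log|y_k|+O(1).
\]
By Assumption \ref{a:net}(iii), if $|y_0|$ is small, then all $|y_k|$ are small and $-\log|y_k|$ grows geometrically. Hence $\N$ is asymptotically stable.

Start \eqref{sde} in a compact subset of $\B$. W.o.p.\ it enters any prescribed neighborhood of the saddles in bounded time. One passage then brings it near a marked point. With noise, the preceding recursion remains valid as long as $|y_{k+1}|>\eta L^2$. So after $O(\log L)$ passages there is a first $k\ge1$ with $|y_k|\le\eta L^2$. By \eqref{rec} and \eqref{path}, the entry state of this passage is close.

Begin counting excursions there. By \eqref{depth} and Proposition \ref{p:exc}(c), applied at each possible $k$, a renewal occurs before time $L^3$ with probability tending to one.

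\emph{Step 2: counting renewals.} Put $T=\eta^{-A}$, and let $n\le T$ be the number of excursions completed by time $T$. By Proposition \ref{p:exc}(c), \eqref{small} and \eqref{time}, there is $C=C(A)$ such that, with probability tending to one, each of them and the next one lasts at most $CL$. Thus $n\ge T/(2CL)$.

Let $n_e$ count the visits of $J$ to $e$, and $n_{ee'}$ its transitions from $e$ to $e'$. Apply Azuma's inequality to \eqref{chain}, with a union bound over the possible values of $n$. W.o.p.,
\begin{equation}\label{count}
n_{ee'}=(K_{ee'}+o(1))\,\eta^{\theta(e,e')}n_e+O(L\sqrt n).
\end{equation}
Let $E$ be the number of edges and $\bar\theta$ the largest finite $\theta(e,e')$. Take $A_0=2(E+1)\bar\theta+2$. Then $L\sqrt n=o(\eta^{(E+1)\bar\theta}n)$.

Suppose that $n_e$ is at least a fixed fraction of $n$. By \eqref{count}, every edge accessible from $e$ is visited at least $\eta^{E\bar\theta}n/C$ times, and every arrow issuing from such an edge is used many times. The closed class can be entered only once. Hence edges outside it have $n_e=o(n)$, and on it
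\begin{equation}\label{ratio}
n_{ee'}/n_e=(K_{ee'}+o(1))\,\eta^{\theta(e,e')}.
\end{equation}

Discard the part of the sequence $J$ before it enters the closed class, and add at most $E$ arrows to make the rest a closed loop. This preserves \eqref{ratio}, and now $(n_e)$ is exactly stationary for the matrix $(n_{ee'}/n_e)$. By the tree formula \cite[Chapter 6, Lemma 3.1]{FW}, $n_e$ is proportional to the sum over $e$-trees of the products of these entries. All terms are positive, so the trees of least cost dominate. Therefore $n_e/n\to\pi_e$ in probability.

\emph{Step 3: occupation times.} By Proposition \ref{p:exc}(b) and Azuma's inequality, for each corner $c=(e,\varsigma)$ the excursion without crossings that starts with $c$ occurs $(\pi_e/2+o(1))n$ times. All but $o(n)$ of these have the durations stated there. The remaining $o(n)$ excursions last at most $CL$ each. By \eqref{ZN}, a passage spends a bounded time outside any fixed neighborhood of its saddle. Hence
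\[
\frac1{nL}\int_0^Tg(X(t))\,dt\longrightarrow\frac12\sum_e\pi_e\int g\,d\big(\mathfrak m_{(e,+)}+\mathfrak m_{(e,-)}\big)
\]
in probability. Dividing by the same statement for $g=1$ proves (a).

\emph{Step 4: stationary laws.} Let $g\ge0$, and let $K\subset\B$ be compact. Stationarity and (a) give
\[
\int g\,d\mu^\eps\ge\mu^\eps(K)\Big(\int g\,d\mu^0-o(1)\Big).
\]
So a limit point satisfies $\mu\ge\mu(\operatorname{int}K)\mu^0$. Exhausting $\B$ by compact sets gives $\mu\ge\mu(\B)\mu^0$. The two sides have the same mass on $\B$, which proves (b). Part (c) follows from (b) and Lemma \ref{l:dense}.
\end{proof}

\section{Proof of Theorem \ref{t:fail}}\label{s:fail}

Consider a network satisfying Assumption \ref{a:noise} and Assumption \ref{a:net}(i). Suppose that there are $\Omega\ne0$ and $\rho<1<\rho\rho'$ such that each saddle is of one of two kinds. At a \emph{strong} saddle, $|D_c(y,s)|\le C|y|^{\rho'}$ for all corners. At a \emph{spiral} saddle,
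\begin{equation}\label{spiral}
D_c(y,s)=|y|^\rho\big(\kappa_c\cos(\Omega\log|y|+\omega_c)+o(1)\big),\qquad\kappa_c>0 .
\end{equation}
Suppose also that every edge leaving a spiral saddle ends at a strong one.

Let $\Xi_e$ be a centered Gaussian variable with variance $\mathsf V_e=V_e+\operatorname{Var}\xi_e>0$. For a spiral corner $c=(e,\varsigma)$ put
\[
p_c(L)=\PP\big\{\cos\big(\Omega(\log|\Xi_e|-L)+\omega_c\big)>0\big\}.
\]
This is a continuous periodic function with values in $(0,1)$ and mean $1/2$.

Define a Markov chain with holding times on the edges that leave strong saddles. From $e$, choose a corner $c=(e,\pm1)$ by a fair coin and spend time $1/\lambda_c$ at $x_c$. If $x_c$ is strong, move to $c^+$. If $x_c$ is spiral, go on to the next saddle, spend there $\rho$ divided by its unstable eigenvalue, and leave on the side $+1$ with probability $p_c(L)$. This chain is irreducible. Let $\mu^0_L$ be its long-run distribution of time among the saddles.

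\begin{prop}\label{p:spiral}
The network is asymptotically stable. Along any sequence $\eps\to0$ for which $L$ converges modulo $2\pi/|\Omega|$ to some $L_0$, the conclusions of Theorem \ref{t:main} hold with $\mu^0_{L_0}$ in place of $\mu^0$.
\end{prop}

\begin{proof}
By \eqref{path}, w.o.p.\ $|y_{k+1}|\le C|y_k|^{\rho_k}+C\eta L$, with $\rho_k\in\{\rho,\rho'\}$. The value $\rho$ never occurs twice in a row, and $\rho\rho'>1$. As in Step 1, the network is asymptotically stable. Also, after $O(\log L)$ passages, we have $|y_k|\le\eta L^C$ after every strong saddle and $|y_k|\le\eta^\rho L^C$ after every spiral one. From then on each passage by a strong saddle is a renewal, in the sense that \eqref{renew} holds.

After a renewal onto $e$, \eqref{renew} and \eqref{clt} give $y/\eta\Rightarrow\Xi_e$. The sign of $\Xi_e$ is a fair coin independent of $|\Xi_e|$. If the saddle is spiral, the next effective coordinate is
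\[
|y|^\rho\big(\kappa_c\cos(\Omega\log|y|+\omega_c)+o(1)\big)+O(\eta L).
\]
Since $\log|\Xi_e|$ has a density and $\rho<1$, its modulus is $\eta^{\rho+o(1)}$ in probability. It is positive with probability $p_c(L)+o(1)$.

So the transition probabilities between renewals, and the durations divided by $L$, converge to those of the chain above. Steps 2--4 now apply with all finite exponents equal to zero.
\end{proof}

The oscillation of $p_c$ can be seen in its first Fourier coefficient. We have $\1_{\{\cos t>0\}}=\frac12+\frac2\pi\cos t+\cdots$, where the omitted terms are higher harmonics. Moreover
\[
\E|\Xi_e|^{\mathrm i\Omega}=\pi^{-1/2}(2\mathsf V_e)^{\mathrm i\Omega/2}\,\Gamma\Big(\frac{1+\mathrm i\Omega}2\Big).
\]
The Gamma function has no zeros. So the coefficient of $e^{-\mathrm i\Omega L}$ in $p_c(L)$ is
\begin{equation}\label{fourier}
C_\Omega\,e^{\mathrm i\omega_c}\,\mathsf V_e^{\,\mathrm i\Omega/2},\qquad C_\Omega\ne0 .
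\end{equation}

To make the examples global we use the following lemma.

\begin{lm}\label{l:ext}
Let $\N$ be asymptotically stable for a smooth vector field that is equivariant under a finite orthogonal group. There is a trapping neighborhood $U$ of $\N$, contained in its basin, and a smooth equivariant field on $\R^d$ with the following properties. It agrees with the given field on $U$ and equals $-x$ outside a ball. It has finitely many equilibria outside $U$, all hyperbolic. The orbits that enter $U$ fill a dense set, and this persists under $C^1$-small perturbations.
\end{lm}

\subsection{An example in dimension three}

Near two points $P_1,P_2$ take linear fields. At $P_1$ the eigenvalues are $\lambda_1>0$ and $-\rho\lambda_1\pm\mathrm i$, with $\rho<1$. At $P_2$ they are $\lambda_2>0$ and two real numbers less than $-\rho'\lambda_2$, with $\rho\rho'>1$.

Attach four disjoint flow tubes. Two carry the separatrices of $P_1$ into the stable manifold of $P_2$. One carries the separatrix of $P_2$ on the side $+1$ back into the stable manifold of $P_2$. The last carries the other separatrix of $P_2$ into the stable manifold of $P_1$; call this edge $e$.

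The saddle $P_2$ is strong. At $P_1$, the matrix $e^{t\Lambda}$ is $e^{-\rho\lambda_1t}$ times a rotation by the angle $t$. The differential of $Y_{c^+}$ is nonzero on the stable plane, because it vanishes along the flow. So \eqref{spiral} holds with $|\Omega|=1/\lambda_1$. Twisting a tube changes the corresponding phase arbitrarily, so we may arrange that $\omega_{(e,+)}=\omega_{(e,-)}$. The two functions $p_{(e,\pm)}$ then coincide; call them $p$. Extend the field by Lemma \ref{l:ext}.

Each visit to $P_1$ takes time $1/\lambda_1$ and is followed by a passage by $P_2$ that takes time $\rho/\lambda_2$. With probability $p(L)$ the path then takes the homoclinic loop. In that case it makes a geometric number of further passages by $P_2$, with mean $2$, each taking time $1/\lambda_2$. Hence
\[
\frac{\mu_L^0\{P_2\}}{\mu_L^0\{P_1\}}=\frac{\lambda_1}{\lambda_2}\big(\rho+2p(L)\big).
\]
By \eqref{fourier}, $p$ is nonconstant for every noise. As $\eps\to0$, the number $L$ takes all large values. Proposition \ref{p:spiral} therefore proves Theorem \ref{t:fail}(a).

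\subsection{A robust example in dimension four}

Let $w\in\R^2$, let $J$ be the rotation by $\pi/2$, and put $r^2=x_1^2+x_2^2+|w|^2$. Consider the equivariant cubic system
\begin{align*}
\dot x_1&=x_1(1-r^2-0.9x_2^2+0.1|w|^2),\\
\dot x_2&=x_2(1-r^2+0.9x_1^2-0.9|w|^2),\\
\dot w&=w\,(1-r^2-0.1x_1^2+0.1x_2^2)+x_1^2Jw-0.4\,(0,w_2).
\end{align*}
Its orbits are bounded and the origin is a source. Let $P_1,P_2,P_3$ be the unit vectors along $x_1,x_2,w_1$. The points $\pm P_j$ are equilibria. Apart from the radial eigenvalue $-2$, their eigenvalues are
\[
P_1:\ 0.9,\ -0.3\pm\mathrm i\sqrt{0.96};\qquad
P_2:\ 0.1,\ -0.9,\ -0.3;\qquad
P_3:\ 0.1,\ -0.9,\ -0.4 .
\]

The ratio $|x_2/x_1|$ increases in $\{w=0\}$, the ratio $|w_1/x_2|$ increases in $\{x_1=w_2=0\}$, and $|x_1|/|w|$ increases in $\{x_2=0\}$. In each case the logarithmic rate is at least $0.1r^2$. So the separatrices of $\pm P_j$ end at $\pm P_{j+1}$, with indices modulo $3$.

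Each of these edges ends at a point that is a sink within one of the subspaces $\{w=0\}$, $\{x_1=0\}$, $\{x_2=0\}$. These subspaces are invariant for every equivariant field. Hence the network persists under small equivariant perturbations. By \cite{Ste}, a nonempty $C^N$-open set of these perturbations is $C^3$-linearizable at the saddles. Averaging over the stabilizers, we choose the charts equivariantly.

For any such field, $x_1$, $x_2$ and $w$ solve linear equations whose coefficients are smooth functions of the state. During a passage by $\pm P_2$, $x_1$ decays at a rate close to $0.9$, and $Y_{c^+}$ is comparable to $x_1$. During a passage by $\pm P_3$ the same is true of $x_2$. So these saddles are strong, with $\rho'=8$.

A passage by $\pm P_1$ of duration $t$ is $o(1)$-close in $L^1$ to the incoming edge followed by the outgoing one. Both edges approach the saddle exponentially fast. Let $\Lambda_w$ be the linearization at $P_1$ in the variable $w$, with eigenvalues $-\mu_1\pm\mathrm i\omega$. Variation of constants gives
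\[
w(t)=B_+e^{t\Lambda_w}B_-w(0)+o(e^{-\mu_1t}),
\]
with invertible matrices $B_\pm$. Moreover $w(0)$ is bounded away from zero. The function $Y_{c^+}$ vanishes on $\{w=0\}$ and has nonzero differential. So \eqref{spiral} holds with $\rho$ close to $1/3$, and $\rho\rho'>1$.

With slightly smaller exponents, the upper bounds on $|D_c|$ follow from Gronwall's inequality uniformly over nearby equivariant fields. Thus a fixed trapping neighborhood lies in the basin of each perturbed network. After applying Lemma \ref{l:ext}, we have an open set of equivariant fields on $\R^4$ to which Proposition \ref{p:spiral} applies, all with dense basin.

Let $p_\pm(L)$ be the probability that a path of the chain leaving $\pm P_3$ next visits $\pm P_3$ rather than $\mp P_3$. Each visit lasts the same time, so
\begin{equation}\label{four}
\frac{\mu_L^0\{P_3\}}{\mu_L^0\{-P_3\}}=\frac{1-p_-(L)}{1-p_+(L)} .
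\end{equation}
Both $p_+$ and $p_-$ have mean $1/2$. So this ratio is constant only if $p_+\equiv p_-$.

By symmetry, the same phase occurs in $p_+$ and $p_-$, for all the corners involved. By \eqref{fourier}, $p_+\not\equiv p_-$ provided that
\begin{equation}\label{generic}
\sum_{e\text{ leaves }P_3}\mathsf V_e^{\,\mathrm i\Omega/2}\ \ne\ \sum_{e\text{ leaves }-P_3}\mathsf V_e^{\,\mathrm i\Omega/2}.
\end{equation}
Each $\mathsf V_e$ is the integral along $e$ of $\bar\Sigma$, evaluated on a fixed nonvanishing covector field. It depends continuously on $\sigma$. Multiplying $\sigma$ by a factor near $1$, close to an interior point of $e$, changes $\mathsf V_e$ continuously and leaves the other three variances unchanged. So \eqref{generic} is an open and dense condition on $\sigma$. Under it the ratio \eqref{four} is nonconstant, and Theorem \ref{t:fail}(b) follows. \qed

\appendix
\section{Proofs of the auxiliary lemmas}

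\begin{proof}[Proof of Lemma \ref{l:mart}]
Apply the generator of $(X,\alpha)$ to $g(x+\eps\chi(x,i))$. The switching part gives
\[
\nabla g\cdot(Q\chi)_i+O(\eps)=\nabla g\cdot(\bar f-f(\cdot,i))+O(\eps).
\]
The drift and diffusion give $\nabla g\cdot f(\cdot,i)+O(\eps+\delta)$. Their sum is the drift in (a).

A switch from $i$ to $j$ changes $g(\hat X)$ by $\eps\nabla g\cdot(\chi_j-\chi_i)+O(\eps^2)$, and it occurs at rate $q_{ij}/\eps$. Adding the Brownian part and dividing by $\eta$ gives the stated jumps and variance.

For (b), solve $Q\tilde g=g-\bar g$ and apply It\^o's formula to $\eps\tilde g(X,\alpha)$. The integral in (b) equals $O(\eps L^2)$ plus a martingale with jumps $O(\eps)$ and variance $O(\eps L^2)$. Now use \eqref{bern}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:dense}]
An asymptotically stable compact set has a smooth Lyapunov function on its basin \cite{Wil}. Let $U$ be a bounded open sublevel set with closure in $\B$. The time-one map sends $\bar U$ into $U$. So from any point of $U$,
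\[
\PP\{X(1)\notin U\}\le Ce^{-c/\eta^2}
\]
for some $c>0$.

Let $x\notin\B$, and choose $\tilde x\in\B$ near $x$. A drift of size $O(|x-\tilde x|)$ on the time interval $[0,1]$ steers the averaged equation from $x$ onto the orbit of $\tilde x$. That orbit lies in $U$ at some integer time $n$. By ellipticity, this drift is produced by a Girsanov change of $W$ with relative entropy at most $C|x-\tilde x|^2/\delta$.

Under the new law, averaging shows that $X(n)\in U$ with probability tending to one, uniformly for $X(0)$ in a small ball $O$ about $x$ disjoint from $U$. Since $l>0$, we can choose $\tilde x$ so that the entropy inequality gives
\[
\PP\{X(n)\in U\}\ge e^{-c/(2\eta^2)}\quad\text{from every point of }O .
\]
In the stationary regime, one-step entrances to $U$ and exits from $U$ are equally likely. Hence
\[
\mu^\eps(O)\,e^{-c/(2\eta^2)}\le n\,\PP\{X(0)\notin U,\ X(1)\in U\}\le Cn\,e^{-c/\eta^2}.
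\]
So every limit point vanishes on $O$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:ext}]
Let $U$ be a compact sublevel set of a smooth Lyapunov function, averaged over the group. On the part of a large ball that lies outside $U$, solve
\[
\Delta F=-\beta,\qquad F=0\text{ on }\partial U,\qquad F=1\text{ on the sphere},
\]
with $\beta>0$ small. The function $F$ is invariant. By Hopf's lemma, $-\nabla F$ crosses both boundaries transversally inward.

A $C^2$-small invariant perturbation makes $F$ a Morse function \cite{Was} and preserves $\Delta F<0$. Every critical point then has an unstable direction for $-\nabla F$. In thin collars of the two boundaries, interpolate between $-\nabla F$ and the given field, or $-x$. Transversality is preserved, so no equilibria are created.

Every orbit now enters $U$ or converges to one of finitely many hyperbolic equilibria whose stable manifolds have positive codimension. The same is true after a $C^1$-small perturbation, since gradient-like flows with hyperbolic equilibria and no cycles keep their nonwandering set under such perturbations. The orbits that enter $U$ therefore fill a dense set.
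\end{proof}

\end{document}
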